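\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{con}{Construction}

\begin{document}

\title{A short proof of the Kostochka--Mubayi theorem\\ on large intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For fixed $r\ge 4$ and large $n$, Kostochka and Mubayi classified the intersecting families of $r$-subsets of an $n$-set whose size exceeds a sharp threshold asymptotic to $(r-2)\binom{n}{r-2}$. We give a short proof of their theorem from first principles, without sunflowers or shifting. In the critical case we count minimal covers of size three instead of edges. This replaces the main case analysis by an observation about graphs of maximum degree two.
\end{abstract}

\section{Introduction}

By an {\em $r$-graph} $H$ we mean a collection of $r$-element sets, called {\em edges}, on a finite vertex set $V(H)$. It is {\em intersecting} if no two edges are disjoint. A {\em cover} of $H$ is a vertex set that meets all edges, and a cover is {\em minimal} if no proper subset of it is a cover. The least size of a cover is denoted by $\tau(H)$, and the largest number of pairwise disjoint edges by $\nu(H)$. If $\tau(H)=1$, then $H$ is a {\em star}. We abbreviate $X\cup\{v\}$ to $X+v$ and $\{a,b\}$ to $ab$.

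For $n>2r$, the largest intersecting $n$-vertex $r$-graphs are stars, by the theorem of Erd\H os, Ko and Rado~\cite{EKR}. Hilton and Milner~\cite{HM} found the largest ones that are not stars. Han and Kohayakawa~\cite{HK} found the largest ones that are not contained in a Hilton--Milner family either, and asked what comes next. For large $n$, Kostochka and Mubayi~\cite{KM} answered this by a structure theorem, stated as Theorem~\ref{main} below. Their proof builds a base for $H$ by Frankl's Delta-system method~\cite{Frankl} and bounds its size by the Erd\H os--Rado sunflower lemma. Its critical case is then split into six subcases, according to the cover number, the matching number and the number of high-degree vertices of an auxiliary graph.

Later work has mostly aimed at small $n$ or at greater generality. Kupavskii~\cite{K1,K2} proved the theorem for all $n>2r\ge 10$, using shifting, the Kruskal--Katona theorem, and bounds for diversity and for cross-intersecting families. He also remarked in~\cite{K1} that for $r\ge5$ and large $n$ it can be derived from results of Frankl. Huang and Peng~\cite{HP} settled the question of Han and Kohayakawa for all $n>2r\ge 8$ by shifting; see~\cite{GXZ,WLF} for further approaches. Cao, Lv and Wang~\cite{CLW}, and recently Wen and Lv~\cite{WL}, used covers to classify large $t$-intersecting families. For $t=1$, the classification in~\cite{CLW} goes down to size about $(r-1)\binom n{r-2}$, so it stops before the critical case of Theorem~\ref{main}.

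Here we give a short proof of the whole theorem, including the case $r=4$. None of the results above is used. The general outline (Cases 1--3 below), the easy Cases 1 and 2, and the graph $G$ in Case 3 come from~\cite{KM}. We replace the Delta-system base by the family of minimal covers, which is a standard device. The two facts we need about it form Lemma~\ref{covers}: part (a) is folklore (it appears, for example, in~\cite{WL}), and part (b) is the branching argument of Erd\H os and Lov\'asz~\cite{EL}. Covers of size three are also central in the study of families with $\tau\ge3$, see~\cite{Frankl,FW}. Our contribution is the treatment of Case 3. There the size of $H$ enters only to show that there are at least four minimal covers of size three, and these covers force $H$ to be the extremal example.

\section{Results}

We recall the families from~\cite{KM}. All of them are intersecting $r$-graphs on $n$ vertices, and containment in one of them is understood up to relabelling the vertices.

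\begin{con}\label{c1}
Let $t\in\{1,\ldots,r-1,n-r\}$. Take an $(r-1)$-set $X$ and distinct vertices $x,y_1,\ldots,y_t$ outside $X$. The edges of $HM(n,r,t)$ are the sets $X+y_1,\ldots,X+y_t$ and all $r$-sets through $x$ that meet $X$ or contain $\{y_1,\ldots,y_t\}$.
\end{con}

\begin{con}\label{c2}
The edges of $HM(n,r,0)$ are the $r$-sets with at least two vertices in a fixed triple.
\end{con}

\begin{con}\label{c3}
Take two $r$-sets $e_1,e_2$ whose intersection $X$ has size $r-2$, and a vertex $x\notin e_1\cup e_2$. The edges of $HM''(n,r)$ are $e_1$, $e_2$ and all $r$-sets through $x$ that meet both $e_1$ and $e_2$. Its size is denoted by $hm''(n,r)$.
\end{con}

\begin{theorem}[Kostochka--Mubayi~\cite{KM}]\label{main}
Let $r\ge4$ be fixed and let $n$ be large enough. Suppose that $H$ is an intersecting $r$-graph on $n$ vertices, $\tau(H)\ge2$, and $|H|>hm''(n,r)$. Then either $H\subseteq HM(n,r,t)$ with $t\in\{1,\ldots,r-1,n-r\}$, or $r=4$ and $H\subseteq HM(n,4,0)$. The example $HM''(n,r)$ shows that the bound on $|H|$ cannot be lowered.
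\end{theorem}

The extension to larger matching numbers in~\cite{KM} was also proved with Delta-systems. In Section~\ref{sec:match} we note that it does not need them either. Put $em(n,r,s)=\binom nr-\binom{n-s}r$, and write $H-Z$ for the $r$-graph obtained by deleting the vertices of $Z$ and all edges meeting $Z$.

\begin{theorem}[\cite{KM}]\label{match}
Let $r\ge4$ and $s\ge1$ be fixed and let $n$ be large enough. Suppose that an $r$-graph $H$ on $n$ vertices satisfies $\nu(H)\le s$ and $|H|>em(n,r,s-1)+hm''(n-s+1,r)$. Then for some set $Z$ of $s-1$ vertices, $H-Z$ is a star or satisfies the conclusion of Theorem~\ref{main} with $n-s+1$ in place of $n$.
\end{theorem}

\section{Proof of Theorem~\ref{main}}

Let $B_i$ denote the family of minimal covers of $H$ that have size $i$.

\begin{lemma}\label{covers}
Let $H$ be an inclusion-maximal intersecting $r$-graph on $n\ge 2r$ vertices. Then

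{\rm (a)} any two covers of size at most $r$ intersect, and

{\rm (b)} $|B_i|\le r^i$ for every $i$.
\end{lemma}

\begin{proof}
(a) If two such covers $S$ and $T$ are disjoint, extend $S$ to an $r$-set disjoint from $T$. This set meets every edge, so by maximality it is an edge. But it misses the cover $T$.

(b) For every set $S$ that is not a cover, fix an edge $e_S$ disjoint from $S$. A proper subset $S$ of a minimal cover $T$ is not a cover, and $T$ meets $e_S$. So each $T\in B_i$ can be built from $\emptyset$ in $i$ steps, each of which adds to the current set $S$ one of the $r$ vertices of $e_S$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
Adding edges if necessary, we may assume that $H$ is a maximal intersecting $r$-graph. Put
\[
m=\binom{n-3}{r-3}\qquad\text{and}\qquad \sigma=\sum_{i=2}^{r-1}\binom{n-i}{r-2}\sim(r-2)\binom n{r-2}.
\]
Thus $\sigma$ counts the $r$-sets that contain a given vertex $x$ and meet a given $(r-2)$-set $X\not\ni x$. In Construction~\ref{c3}, an $r$-set through $x$ that misses $X$ is an edge exactly when it contains one of the four pairs joining $e_1\setminus X$ to $e_2\setminus X$. Hence $hm''(n,r)=\sigma+(4+o(1))m$, and
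\begin{equation}\label{lower}
|H|>\sigma+\tfrac72\,m .
\end{equation}
Every edge of $H$ is a cover, so it contains a minimal cover, and $B_1=\emptyset$. Let $\langle B_2\rangle$ be the family of $r$-sets containing a member of $B_2$. By Lemma~\ref{covers}(b),
\begin{equation}\label{upper}
|H|\le|\langle B_2\rangle|+|B_3|\,m+\sum_{i=4}^r r^i\binom{n-i}{r-i}=|\langle B_2\rangle|+(|B_3|+o(1))\,m .
\end{equation}
Since $|\langle B_2\rangle|\le|B_2|\binom{n-2}{r-2}$ and $|B_3|\le r^3$, comparing \eqref{lower} with \eqref{upper} gives $|B_2|\ge r-2$. By Lemma~\ref{covers}(a), the graph $B_2$ is a triangle or a star.

\medskip
{\bf Case 1:} $B_2$ is a triangle. Then $r\le5$, and $H\subseteq HM(n,r,0)$ because every edge meets all three sides of the triangle. If $r=5$, then $|H|\le\binom{n-2}3+2\binom{n-3}3=\sigma+\binom{n-4}2$, contrary to~\eqref{lower}. So $r=4$, as required.

\medskip
From now on $B_2=\{xv: v\in X\}$ for some vertex $x$ and some set $X\not\ni x$. By Lemma~\ref{covers}(a),
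\begin{equation}\label{omit}
\text{every edge or member of $B_3$ that omits $x$ contains $X$.}
\end{equation}

{\bf Case 2:} $|X|\ge r-1$. Fix an $(r-1)$-set $X'\subseteq X$. The edges omitting $x$ have the form $X'+y_1,\ldots,X'+y_t$, where $t\ge1$ since $\tau(H)\ge 2$. Every other edge contains $x$, and it meets $X'$ or contains $\{y_1,\ldots,y_t\}$. So $H\subseteq HM(n,r,t)$ if $t\le r-1$. If $t\ge r$, then no edge can contain $\{x,y_1,\ldots,y_t\}$, and $H\subseteq HM(n,r,n-r)$.

\medskip
{\bf Case 3:} $|X|=r-2$. Now $|\langle B_2\rangle|=\sigma$, so \eqref{lower} and \eqref{upper} give $|B_3|\ge4$. By minimality, the members of $B_3$ through $x$ are disjoint from $X$. Define two graphs on $V(H)\setminus(X+x)$:
\[
G=\{ab: X\cup\{a,b\}\in H\},\qquad P=\{ab:\{x,a,b\}\in B_3\}.
\]
Every edge of $P$ meets every edge of $G$. In terms of the neighborhood $N(v)$ of $v$ in $P$, this says:
\begin{equation}\label{nbr}
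\text{if $f\in G$ and $v\notin f$, then $N(v)\subseteq f$.}
\end{equation}
For $v\notin X+x$ the pair $xv$ is not a cover, so by~\eqref{omit} some $f\in G$ omits $v$. Hence $P$ has maximum degree at most $2$.

\medskip
{\bf Claim.} Every member of $B_3$ contains $x$.

\smallskip
{\bf Proof of Claim.} Suppose that $k\ge1$ members omit $x$, so that $|P|+k\ge4$. By~\eqref{omit}, such a triple has at most one vertex outside $X$, and by Lemma~\ref{covers}(a) every edge of $P$ passes through this vertex. So $|P|\le2$ and $k\ge2$. As $X$ lies in two different triples, $r=4$, and the $k$ triples are $X+v_1,\ldots,X+v_k$. Every edge of $P$ contains all of $v_1,\ldots,v_k$. Thus $|P|\le1$, so $k\ge3$, so $P$ is empty and $k\ge4$. But $X\notin B_2$, so some edge of $H$ misses $X$. This $4$-set must contain $x,v_1,\ldots,v_4$, which is impossible.\hfill$\Box$

\medskip
By the Claim, $|P|\ge4$. Fix $ab\in G$. It meets all edges of $P$, so $a$ and $b$ both have degree $2$ in $P$ and are not adjacent in $P$. Let $f$ be any other edge of $G$; there is one, since some edge of $G$ omits $a$. If $a\notin f$, then $f=N(a)$ by~\eqref{nbr}; hence $b\notin f$, and so also $f=N(b)$. The same holds with $a$ and $b$ exchanged. In either case $f=N(a)=N(b)$, so $G$ consists of exactly two disjoint edges. Therefore exactly two edges of $H$ omit $x$, and their intersection is $X$. This gives $H\subseteq HM''(n,r)$, contradicting $|H|>hm''(n,r)$.

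\medskip
{\bf Sharpness.} Let $S$ be a cover of $HM''(n,r)$ with $|S|\le2$. If $x\notin S$, then $S\supseteq X$ and so $S=X$, but $X$ is not a cover. Hence $S=xv$ with $v\in e_1\cap e_2=X$. So $HM''(n,r)$ is not a star and has only $r-2$ covers of size two. Each family in the conclusion of the theorem has at least $r-1$ covers of size two, and so does each of its subfamilies. Thus none of them contains $HM''(n,r)$.\hfill$\Box$

\section{Proof of Theorem~\ref{match}}\label{sec:match}

We use the familiar vertex-deletion induction on $s$ (see~\cite{E,BDE}). For $s=1$, apply Theorem~\ref{main}. Let $s\ge2$, so that $|H|>\binom{n-1}{r-1}$. The vertices of a maximal matching form a cover of size at most $rs$. Hence some vertex $z$ lies in at least $|H|/(rs)>rs\binom{n-2}{r-2}$ edges. If $H-z$ had $s$ pairwise disjoint edges, then at most $rs\binom{n-2}{r-2}$ edges through $z$ would meet their union, and we would get $\nu(H)>s$. So $\nu(H-z)\le s-1$. Also
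\[
|H-z|\ge|H|-\binom{n-1}{r-1}>em(n-1,r,s-2)+hm''(n-s+1,r).
\]
Apply the induction hypothesis to $H-z$ and add $z$ to the set it provides.\hfill$\Box$

\section{Concluding remarks}

Until the last sentence of Case 3, the size of $H$ was used only through~\eqref{lower}. So the same proof shows that, for large $n$, a non-star intersecting $r$-graph satisfying~\eqref{lower} lies in $HM''(n,r)$ or in one of the families of Theorem~\ref{main}. In particular, $HM''(n,r)$ is the only example of sharpness.

The proof of Theorem~\ref{main} works for all $n\ge3r^5$. Indeed, the ratio of consecutive terms $r^i\binom{n-i}{r-i}$ is at most $r^2/n$, so the $o(1)$ in~\eqref{upper} is then below $1/2$. Inequality~\eqref{lower} holds because
\[
hm''(n,r)\ge\sigma+4\binom{n-r-3}{r-3}\ge\sigma+4\Big(1-\frac{r^2}{n}\Big)m .
\]
Finally, $|B_2|\ge r-2$ follows from $\sigma\ge(r-2)\binom{n-2}{r-2}-r^2m$ and $\binom{n-2}{r-2}\ge3r^4m$. The Delta-system proof gives a doubly exponential threshold. Our argument does not reach the range $n>2r$, which the longer proof in~\cite{K2} covers for $r\ge5$.

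\begin{thebibliography}{99}

\bibitem{BDE} B. Bollob\'as, D. E. Daykin and P. Erd\H os, Sets of independent edges of a hypergraph, {\em Quart. J. Math. Oxford} 27 (1976), 25--32.

\bibitem{CLW} M. Cao, B. Lv and K. Wang, The structure of large non-trivial $t$-intersecting families for finite sets, arXiv:2008.10784.

\bibitem{E} P. Erd\H os, A problem on independent $r$-tuples, {\em Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 8 (1965), 93--95.

\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, Intersection theorems for systems of finite sets, {\em Quart. J. Math. Oxford} 12 (1961), 313--320.

\bibitem{EL} P. Erd\H os and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in {\em Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{Frankl} P. Frankl, On intersecting families of finite sets, {\em Bull. Austral. Math. Soc.} 21 (1980), 363--372.

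\bibitem{FW} P. Frankl and J. Wang, Intersecting families with covering number three, arXiv:2207.05487.

\bibitem{GXZ} G. Ge, Z. Xu and X. Zhao, Algebraic approach to stability results for Erd\H os--Ko--Rado theorem, arXiv:2410.22676.

\bibitem{HK} J. Han and Y. Kohayakawa, The maximum size of a non-trivial intersecting uniform family that is not a subfamily of the Hilton--Milner family, {\em Proc. Amer. Math. Soc.} 145 (2017), 73--87.

\bibitem{HM} A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, {\em Quart. J. Math. Oxford} 18 (1967), 369--384.

\bibitem{HP} Y. Huang and Y. Peng, Stability of intersecting families, {\em European J. Combin.} 115 (2024), 103774.

\bibitem{KM} A. Kostochka and D. Mubayi, The structure of large intersecting families, {\em Proc. Amer. Math. Soc.} 145 (2017), 2311--2321; arXiv:1602.01391.

\bibitem{K1} A. Kupavskii, Structure and properties of large intersecting families, arXiv:1810.00920.

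\bibitem{K2} A. Kupavskii, Structure of non-trivial intersecting families, arXiv:2412.07974.

\bibitem{WL} J. Wen and B. Lv, Structure of large $t$-intersecting families I: Stability for the Hilton--Milner--Frankl theorem, arXiv:2608.14197.

\bibitem{WLF} Y. Wu, Y. Li, L. Feng, J. Liu and G. Yu, Stabilities of intersecting families revisited, arXiv:2411.03674.

\end{thebibliography}

\end{document}
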